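# The exact turnpike rate and the critical switching cost for optimal boundary control problems with hyperbolic systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider optimal boundary control of linear hyperbolic systems in one space dimension, with a strictly convex quadratic cost on the boundary traces. We prove an exponential turnpike estimate and determine its exact rate, which is the distance from the imaginary axis to the zeros of an explicit entire function. For strictly hyperbolic systems and bounded initial states the estimate is pointwise, also for the controls. The uncontrolled system may be unstable. For integer controls we identify a critical switching cost. Above it the turnpike phenomenon occurs, and below it the phenomenon fails. This answers a question of Gugat and Hante. For a $2\times2$ example we compute the critical cost and the periodic pattern that replaces the steady state below it.

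AMS: 35L50, 49N10, 49K20, 90C11

## 1 Introduction

Gas pipelines and open channels are modeled by hyperbolic systems and operated from the boundary, often with devices that have finitely many settings. On a long time interval $(0,T)$ one would like to replace the dynamic optimal control by the solution of a static problem. Turnpike theorems bound the error of this replacement.

In finite dimensions, exponential turnpike estimates follow from the hyperbolicity of the optimality system [11, 13]. Abstract results with unbounded control operators and bounded observation operators are given in [5, 10]. The one-dimensional wave equation with boundary control and boundary observation is solved explicitly in [8].

Gugat and Hante [7] treat $2\times2$ systems that satisfy two Lyapunov inequalities. Their main theorem bounds the $L^2(0,T)$ distance between the dynamic and static optimal solutions independently of $T$; see [6] for convex costs. They obtain the same bound for integer controls with the switching cost $\nu T\operatorname{Var}(u_+)$ and large $\nu$, and ask what happens for smaller penalties. Mixed-integer turnpikes in discrete time are obtained in [3] under a dissipativity assumption.

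The closest exponential result is due to Yang [15]. It allows several space dimensions and nonquadratic costs, which we do not consider. Under internal and boundary dissipation conditions it gives some positive rate, with $L^2$ estimates in time for the controls.

Here we determine the optimal rate and prove pointwise estimates. In the setting of [7] this requires no assumption on the source term. We also allow $n\times n$ systems with general linear boundary conditions. For the switching cost $\gamma\operatorname{Var}$ we find the exact threshold $\gamma_*$ for the turnpike phenomenon. It does not depend on $T$, so every $\nu>0$ suffices in [7].

We use several classical ideas: the exchange of time and space in hyperbolic systems (see [12]), the Wiener–Pitt theorem [14], polynomial approximation of inverses as for band matrices [2], spectral factorization, and comparison with periodic trajectories as in [9].

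Section 2 states the problems and the main results. Sections 3 and 4 contain the proofs without and with integer constraints. In Section 5 we solve an example with a binary control, and Section 6 concludes.

## 2 Problem definition and main results

### 2.1 The hyperbolic system

Let $D=\operatorname{diag}(d_1,\dots,d_n)$, where the $d_j\in C^1([0,L])$ have no zeros. Let $M$ be any continuous real $n\times n$ matrix function on $[0,L]$. Consider
$$r_t+D(x)r_x=M(x)r,\qquad 0<x<L.\tag{1}$$
The *trace* of a solution is $w(t)=(r(t,0),r(t,L))\in\mathbb R^{2n}$. It consists of the inflow $u$ and the outflow $y$. If $d_j>0$, then $u_j=r_j(\cdot,0)$ and $y_j=r_j(\cdot,L)$. If $d_j<0$, the two ends are interchanged. We write $\|\cdot\|_p$ for the norm of $L^p(0,L)$.

We use the standard well-posedness theory [1, 12]. For $r(0)\in L^2(0,L)$ and $u\in L^2(0,T)$ there is a unique solution in $C([0,T];L^2(0,L))\cap C([0,L];L^2(0,T))$. It depends continuously on the data, uniformly for bounded $T$. The same holds backward in time with the data $r(T)$ and $y$.

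Restrictions on the inflow are written as $\Gamma w(t)=v(t)$, where $\Gamma\in\mathbb R^{k\times2n}$ has rank $k\ge0$. For $k=0$ the whole inflow is a free control. A row of $\Gamma$ can describe a prescribed input, a reflection, or a coupling condition in a network. Throughout we assume stabilizability in the following sense.

**(S)** For each $h\in L^2(0,L)$ there is a solution for $t\geq0$ with $r(0)=h$, $\Gamma w=0$ and $w\in L^2(0,\infty)$.

By the open mapping theorem, this solution can be chosen with $\|w\|_{L^2(0,\infty)}\le C\|h\|_2$. For pointwise estimates we also use a transversality condition.

**(T)** For $j\ne l$, either $d_j(x)\ne d_l(x)$ for all $x$, or $M_{jl}=M_{lj}\equiv0$.

In all statements, either $p=2$, or $p=\infty$ and (T) holds. We put $[g]_p(t)=\|g\|_{L^p(t-1,t+1)}$, where functions on $(0,T)$ are extended by zero.

**Remark 1.** Condition (S) holds for every $M$ if $k=0$, or if $\Gamma$ involves only inflow components at $x=0$. This is Lemma 1(b) below with $T=0$. Thus (S) and (T) are automatic for both problems of [7], where $n=2$ and $d_2<0<d_1$.

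### 2.2 Optimal boundary control without integer constraints

Let $f(w)=\frac12w^\top Aw+c^\top w$, with $A$ symmetric and positive definite. For given $h$ and $v$, the dynamic problem is
$$J_T(v)=\min\Big\{\int_0^Tf(w)\,dt:\ r\text{ solves (1)},\ r(0)=h,\ \Gamma w=v\text{ on }(0,T)\Big\}.\tag{2}$$
For constant $v=\alpha\in\mathbb R^k$ we denote its solution by $(r^T,w^T)$. The static problem is
$$J_0(\alpha)=\min\{f(w):\ Dr_x=Mr,\ w=(r(0),r(L)),\ \Gamma w=\alpha\},\tag{3}$$
with solution $(\bar r_\alpha,\bar w_\alpha)$. Existence and uniqueness for both problems are shown in Section 3.

For $s\in\mathbb C$, let $\Phi(x,s)$ solve $D\Phi_x=(M-s)\Phi$ with $\Phi(0,s)=I$. Define
$$V(s)=\begin{pmatrix}I\\ \Phi(L,s)\end{pmatrix},\qquad H(s)=\begin{pmatrix}V(-s)^\top AV(s)&V(-s)^\top\Gamma^\top\\ \Gamma V(s)&0\end{pmatrix},$$
$$\Delta(s)=\det H(s),\qquad \mu_*=\inf\{|\operatorname{Re}s|:\Delta(s)=0\},$$
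with $\inf\emptyset=\infty$. For $k=0$, only the upper left block of $H$ is present.

**Theorem 1.** *We have $\mu_*>0$, and the following hold.*

*(a) For each $\mu\in(0,\mu_*)$ there is $C$ such that for all $T>0$, $h\in L^p(0,L)$, $c$, $\alpha$ and $t\in[0,T]$,*
$$[w^T-\bar w_\alpha]_p(t)+\|r^T(t)-\bar r_\alpha\|_p\le C(\|h\|_p+|c|+|\alpha|)\big(e^{-\mu t}+e^{-\mu(T-t)}\big).\tag{4}$$

*(b) Let $\mu_*<\infty$ and fix $h\in L^2(0,L)$, for instance $h=0$. For all $(c,\alpha)$ outside a proper affine subspace, there are no $\mu>\mu_*$ and $C$ such that*
$$[w^T-\bar w_\alpha]_2(t)\le C\big(e^{-\mu t}+e^{-\mu(T-t)}\big)\quad\text{for all }T>0,\ t\in[0,T].\tag{5}$$

*(c) If $\mu_*=\infty$, the left side of (4) vanishes on $[T_1,T-T_1]$, where $T_1$ is independent of $T,h,c,\alpha$.*

For $p=\infty$, (4) bounds the error of the control at almost every time. Squaring and integrating (4) gives Theorem 1 of [7], without its Lyapunov conditions. Condition (S) is necessary for (a) with $p=2$: take $c=0$, $\alpha=0$ and a weak limit as $T\to\infty$.

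**Example 1.** Let $L=1$, $D=\operatorname{diag}(1,-1)$, $M=0$ and $k=0$. Let $A$ be block diagonal with blocks $\begin{pmatrix}1&b_0\\b_0&1\end{pmatrix}$ and $\begin{pmatrix}1&b_L\\b_L&1\end{pmatrix}$, where $0<|b_0|,|b_L|<1$. Then
$$\Delta(s)=4-b_0^2-b_L^2-2b_0b_L\cosh2s,\qquad \mu_*=\tfrac12\operatorname{arcosh}\frac{4-b_0^2-b_L^2}{2|b_0b_L|}.$$

**Example 2.** The value $\mu=\mu_*$ cannot be included in (a). Let $n=2$, $L=1$, $D=I$, $M=0$, $h=0$ and $\Gamma w=u-Ky$, with $K=\begin{pmatrix}1/2&1\\0&1/2\end{pmatrix}$. Then $\mu_*=\log2$. The error $\bar u-u(t)=K^{\lfloor t\rfloor+1}\bar u$ has the order $t2^{-t}$ if $\alpha_2\ne0$.

### 2.3 Optimal boundary control with integer constraints

Let $\mathcal F\subset\mathbb R^k$ be finite, with at least two elements. For $\gamma>0$ consider
$$\omega(T,\gamma)=\min\{J_T(v)+\gamma\operatorname{Var}(v):\ v:(0,T)\to\mathcal F\text{ is a step function}\}.\tag{6}$$
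Here $\operatorname{Var}(v)$ is the sum of the norms of the jumps. In [7], $v$ is the inflow at $x=0$ and $\gamma=\nu T$. Let $J_*=\min_{\mathcal F}J_0$, and let $\mathcal F_*$ be the set of minimizers.

For a $P$-periodic step function $v:\mathbb R\to\mathcal F$, let $J_{\rm per}(v)$ be the least mean value of $f(w)$ over $P$-periodic solutions with $\Gamma w=v$. Let $\operatorname{Var}_{\rm per}(v)$ be the variation of $v$ per unit time. Taking all periods into account, define
$$\lambda(\gamma)=\inf_v\big(J_{\rm per}(v)+\gamma\operatorname{Var}_{\rm per}(v)\big),\qquad \gamma_*=\sup_{v\text{ nonconstant}}\frac{(J_*-J_{\rm per}(v))_+}{\operatorname{Var}_{\rm per}(v)}.$$
Thus $\lambda(\gamma)=J_*$ for $\gamma\ge\gamma_*$, and $\lambda(\gamma)<J_*$ for $0\le\gamma<\gamma_*$.

**Theorem 2.** *Fix $c$, $h\in L^p(0,L)$ and $\mu\in(0,\mu_*)$. Then $\gamma_*<\infty$, problem (6) has a solution, and $|\omega(T,\gamma)-T\lambda(\gamma)|$ is bounded uniformly in $T,\gamma>0$. Every solution $v$, with its state $r$ and trace $w$, has the following properties.*

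*(a) Let $\gamma\ge\gamma_0>\gamma_*$. There are $C$ and $T_1$, depending on $\gamma_0$ but not on $\gamma$, $T$ or $v$, such that $v$ has at most $C$ switches. Up to a set of measure at most $T_1$, the interval $(0,T)$ is covered by at most $|\mathcal F_*|$ intervals $(t',t'')$. On each of these, $v$ equals some $\alpha\in\mathcal F_*$ and*
$$[w-\bar w_\alpha]_p(t)+\|r(t)-\bar r_\alpha\|_p\le C\big(e^{-\mu(t-t')}+e^{-\mu(t''-t)}\big).\tag{7}$$
*If $\mathcal F_*=\{\alpha\}$, then $v=\alpha$ on $(T_1,T-T_1)$, and (7) holds with $t'=0$, $t''=T$.*

*(b) There are $\gamma_1$ and $T_1$ such that for $\gamma\ge\gamma_1$ and $T>T_1$, the control $v$ is a constant $\alpha\in\mathcal F_*$ and (4) holds. In particular, this applies to $\gamma=\nu T$ for every $\nu>0$ and $T>\max\{T_1,\gamma_1/\nu\}$.*

*(c) Let $0<\gamma<\gamma_*$. There is $\delta>0$ such that for all large $T$, the control $v$ has at least $\delta T$ switches and $\int_0^T|v-\alpha|^2dt\ge\delta T$ for every $\alpha\in\mathcal F$.*

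Section 5 shows that $\gamma_*>0$ occurs under the assumptions of [7], and that (a) can fail at $\gamma=\gamma_*$.

## 3 Analysis for the case without integer constraints

We fix $\mu\in(0,\mu_*)$ once $\mu_*>0$ is known. The constants $C,\delta>0$ may change from line to line and never depend on $T$.

### 3.1 The system and its adjoint as evolutions in space

Put $B=D^{-1}M$ and
$$\theta_j(x)=\int_0^x\frac{d\xi}{d_j},\qquad E_j(x)=\exp\int_0^xB_{jj}\,d\xi,\qquad \tau=\int_0^L\max_j\frac1{|d_j|}\,d\xi .$$

**Lemma 1.** *(a) For $a\in L^2_{\rm loc}(\mathbb R;\mathbb R^n)$ there is a unique solution of (1) on $\mathbb R\times[0,L]$ with $r(\cdot,0)=a$. It is given by $r(\cdot,x)=\varphi_x*a$. The matrix measures $\varphi_x$ are supported in $[-\tau,\tau]$, have uniformly bounded total variation, and have the Laplace transforms $\Phi(x,s)$. Moreover,*
$$\|r(t)\|_p\le C\|a\|_{L^p(t-\tau,t+\tau)}.\tag{8}$$

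*(b) Every solution on $[0,T]$, $T\ge0$, extends to a solution on $\mathbb R$ for which $a=r(\cdot,0)$ is supported in $[-\tau,T+\tau]$ and the inflow components of $a$ vanish for $t>T$. For either choice of $t_0\in\{0,T\}$,*
$$\|a\|_{L^2(\mathbb R)}+\sup_t\|r(t)\|_2\le C\big(\|r(t_0)\|_2+\|w\|_{L^2(0,T)}\big).$$

*(c) Under (T), the measure $\varphi_x-\operatorname{diag}(E_j(x)\delta_{\theta_j(x)})$ has a density that is bounded uniformly in $x$. Almost everywhere on each line $t=\mathrm{const}$ or $x=\mathrm{const}$,*
$$|r_j(t,x)-E_j(x)a_j(t-\theta_j(x))|\le C\|a\|_{L^2(\mathbb R)}.\tag{9}$$

*Proof.* (a) Along the characteristics, (1) reads
$$r_j(t,x)=E_j(x)a_j(t-\theta_j(x))+\sum_{l\ne j}\int_0^x\frac{E_j(x)}{E_j(\xi)}B_{jl}(\xi)\,r_l\big(t-\theta_j(x)+\theta_j(\xi),\xi\big)\,d\xi .$$
We solve this Volterra equation by iteration. Term number $m\ge0$ of the series is the convolution of $a$ with a measure of total variation at most $C^{m+1}/m!$, supported in $|t|\le\int_0^x\max_j|d_j|^{-1}$. The Laplace transform of the sum solves the equation that defines $\Phi$. To obtain (8), take the $L^p$ norm in $x$ in the Volterra equation, apply Minkowski's inequality, and use that $\theta_j$ is bi-Lipschitz.

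(b) Continue the solution forward with zero inflow and backward with zero outflow. For $t\in[\tau,T-\tau]$, (8) bounds $\|r(t)\|_2$. Every other $t\in[0,T]$ lies within $2\tau$ of that interval or of $t_0$, so well-posedness bounds $\|r(t)\|_2$ there. Well-posedness then bounds $a$ on $(-\tau,0)$ and $(T,T+\tau)$. Now replace $a$ by zero outside $[-\tau,T+\tau]$. By (8), this does not change the solution on $[0,T]$.

(c) If $B_{jl}\not\equiv0$ and $j\neq l$, then $\theta_l-\theta_j$ has a nonvanishing derivative. Substituting it for $\xi$ shows that the term $m=1$ has a bounded density. By induction, term $m$ has a density bounded by $C^m/(m-1)!$. This gives (9) for smooth $a$, and then for all $a\in L^2$ by approximation. ∎

If $\Psi(s)$ is the Laplace transform of a compactly supported measure, we write $\Psi(\partial)$ for convolution with that measure. The traces of solutions on $\mathbb R$ are thus the functions $V(\partial)a$.

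The adjoint system is
$$q_x+D^{-1}q_t=-B^\top q,\qquad z=(q(\cdot,0),-q(\cdot,L)).$$
It has the form (1), so Lemma 1 applies to it, with $1/E_j$ in place of $E_j$. From $(q^\top r)_x+(q^\top D^{-1}r)_t=0$ we get
$$\int_0^Tz^\top w\,dt=\langle q(T),D^{-1}r(T)\rangle-\langle q(0),D^{-1}r(0)\rangle,\tag{10}$$
with the scalar product of $L^2(0,L)$. The fundamental matrix of the adjoint system is $\Phi(x,-s)^{-\top}$. Hence $z\in L^2_{\rm loc}(\mathbb R)$ belongs to an adjoint solution on $\mathbb R$ if and only if
$$V(-\partial)^\top z=0.\tag{11}$$

### 3.2 The optimality system on the whole time axis

We will use the following fact twice; it follows by taking the Schur complement. Let $\mathcal A=\mathcal A^*\ge\delta$ and $\mathcal B$ be bounded operators with $\|\mathcal B^*\zeta\|\ge\delta\|\zeta\|$. Then $\begin{pmatrix}\mathcal A&\mathcal B^*\\ \mathcal B&0\end{pmatrix}$ is invertible, with a bound that depends only on $\delta$, $\|\mathcal A\|$ and $\|\mathcal B\|$.

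**Lemma 2.** *We have $\mu_*>0$, and $H^{-1}$ is bounded on each strip $|\operatorname{Re}s|\le\sigma<\mu_*$.*

*Proof.* By Lemma 1 for the system and its adjoint, $\Phi$ and $\Phi^{-1}$ are bounded on vertical strips. So are $V$, $H$, $\Delta$ and, by Cauchy's formula, their derivatives.

We first derive a Hautus inequality from (S). Let $s=\epsilon+i\omega$ with $0<\epsilon\le1$, and let $\eta\in\mathbb C^k$. Since $\Gamma$ is onto, we can write
$$\eta=\Gamma V(s)b+\Gamma\binom0\xi,\qquad |b|+|\xi|\le C|\eta|.$$
Apply (S) to the real and imaginary parts of $h(x)=L^{-1}D(x)\Phi(x,s)\Phi(L,s)^{-1}\xi$. The Laplace transform of the resulting solution satisfies $D\hat r_x=(M-s)\hat r+h$. Variation of constants gives
$$\hat w(s)=V(s)\hat r(s,0)+\binom0\xi,\qquad |\hat r(s,0)|\le C\epsilon^{-1/2}|\eta|.$$
Since $\Gamma\hat w=0$, we have $\eta=\Gamma V(s)(b-\hat r(s,0))$. So $\Gamma V(s)$ has a right inverse of norm at most $C\epsilon^{-1/2}$, and
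$$|(\Gamma V(i\omega))^*\zeta|\ge(\delta\sqrt\epsilon-C\epsilon)|\zeta|.$$
For a small fixed $\epsilon$, the factor is positive. Also $V(-i\omega)^\top AV(i\omega)=V(i\omega)^*AV(i\omega)\ge\delta I$. Thus $H^{-1}$ is bounded on the imaginary axis, and $|\Delta(i\omega)|\ge\delta$. As $\Delta'$ is bounded on strips, $\mu_*>0$.

Let $\sigma<\sigma'<\mu_*$, and let $K$ bound $|\Delta|$ on $|\operatorname{Re}s|\le\sigma'$. There $\log(K/|\Delta|)$ is harmonic and nonnegative, and it is bounded on the imaginary axis. Harnack's inequality on discs of radius $\sigma'$ bounds it on $|\operatorname{Re}s|\le\sigma$. Cramer's rule completes the proof. ∎

Let $X_p$ be the space of functions $g$ on $\mathbb R$ with $\sup_t[g]_p(t)<\infty$.

**Lemma 3.** *The operator $H(\partial)$ is boundedly invertible on $L^2(\mathbb R)$ and on $X_p$, and*
$$[H(\partial)^{-1}g]_p(t)\le C\sup_{t'}e^{-\mu|t-t'|}[g]_p(t').\tag{12}$$
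*If $\mu_*=\infty$, the inverse is convolution with a compactly supported measure.*

*Proof.* On $L^2(\mathbb R)$, the inverse is the Fourier multiplier $G$ with symbol $H(i\omega)^{-1}$. Choose $\mu<\mu'<\mu_*$ and $\sigma=\pm\mu'$. Let $g\in L^p$ be supported in $[0,1]$. By Lemma 2 and the Paley–Wiener theorem for strips, $e^{-\sigma t}Gg$ is the image of $e^{-\sigma t}g$ under the multiplier $H(\sigma+i\omega)^{-1}$. This multiplier is bounded on $L^2$.

For $p=\infty$ we use the Wiener–Pitt theorem [14]: if a finite measure on $\mathbb R$ has no singular continuous part and its Fourier transform is bounded away from zero, then it has a convolution inverse that is a finite measure. By Lemmas 1(c) and 2, this applies to $\Delta(\sigma+i\omega)$. By Cramer's rule, the multiplier is bounded on $L^\infty$.

In both cases $\|e^{\mu'|t|}Gg\|_{L^p}\le C\|g\|_{L^p}$. For $g\in X_p$ put $Gg=\sum_{m\in\mathbb Z}G(g1_{[m,m+1)})$. Since $\mu'>\mu$, the series converges locally and satisfies (12). The identities $H(\partial)G=GH(\partial)=I$ extend from compactly supported functions to $X_p$ by truncation and (12).

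The function $\Delta$ has exponential type, and it is even because $H(-s)=H(s)^\top$. If it has no zeros, it is constant by Hadamard's theorem. Cramer's rule then gives the last claim. ∎

For $v\in L^\infty(\mathbb R;\mathbb R^k)$ define
$$\binom{a^v}{\zeta^v}=H(\partial)^{-1}\binom{-V(0)^\top c}{v}.$$
Let $r^v$ be the solution with the trace $w^v=V(\partial)a^v$. Then $\Gamma w^v=v$. By (11), the function $z^v=Aw^v+c+\Gamma^\top\zeta^v$ belongs to an adjoint solution $q^v$. All these functions are linear in $(c,v)$, and (8) and (12) yield
$$[w^v]_p(t)+\|r^v(t)\|_p+\|q^v(t)\|_p\le C\Big(|c|+\operatorname*{ess\,sup}_{t'}e^{-\mu|t-t'|}|v(t')|\Big).\tag{13}$$

Problem (3) consists in minimizing the strictly convex function $f(V(0)a)$ subject to $\Gamma V(0)a=\alpha$. Its Lagrange system has the invertible matrix $H(0)$. Hence (3) has a unique solution, and $(r^v,w^v)=(\bar r_\alpha,\bar w_\alpha)$ for $v\equiv\alpha$.

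### 3.3 The solution on the whole axis is close to the dynamic optimum

**Lemma 4.** *Let $v\in L^\infty(\mathbb R;\mathbb R^k)$, $h\in L^p(0,L)$ and $\varepsilon=\|h-r^v(0)\|_p+\|q^v(T)\|_p$. Problem (2) has a unique solution $(r,w)$, and for $t\in[0,T]$,*
$$[w-w^v]_p(t)+\|r(t)-r^v(t)\|_p\le C\varepsilon\big(e^{-\mu t}+e^{-\mu(T-t)}\big).\tag{14}$$
*If $\mu_*=\infty$, the left side vanishes on $[T_1,T-T_1]$ for a fixed $T_1$. Moreover, $J_T(v)-\int_0^Tf(w^v)\,dt$ is a quadratic form in*
$$\big(h-r^v(0),\,q^v(0),\,q^v(T)\big)\in L^2(0,L;\mathbb R^n)^3$$
*whose norm is bounded independently of $T$.*

*Proof. Step 1: an $L^2$ bound.* Write an admissible state as $r=r^v+\tilde r$. Then $\tilde r(0)=h-r^v(0)$ and $\Gamma\tilde w=0$. By (10),
$$\int_0^T\big(f(w)-f(w^v)\big)dt=\frac12\int_0^T\tilde w^\top A\tilde w\,dt+\langle q^v(T),D^{-1}\tilde r(T)\rangle-\langle q^v(0),D^{-1}\tilde r(0)\rangle .$$
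The last term is fixed. By Lemma 1(b), the middle term has modulus at most $C\varepsilon(\varepsilon+\|\tilde w\|_{L^2(0,T)})$. The admissible $\tilde w$ form a closed affine subspace of $L^2(0,T)$, which by (S) contains an element of norm at most $C\varepsilon$.

Hence there is a unique minimizer. It is linear in $(\tilde r(0),q^v(T))$ and satisfies
$$\|\tilde w\|_{L^2(0,T)}+\sup_t\|\tilde r(t)\|_2\le C\varepsilon .$$
With $p=2$, this also proves the last assertion of the lemma.

*Step 2: optimality conditions.* Let $r_u$ be the solution with zero initial state and inflow $u$, and let $Ru$ be its trace. We claim that
$$\text{for each }\eta\in L^2(0,T;\mathbb R^k)\text{ there is }u\text{ with }\Gamma Ru=\eta,\quad\|Ru\|_{L^2}\le C\|\eta\|_{L^2}.\tag{15}$$
Indeed, $H(\partial)^{-1}(0,\eta)\in L^2(\mathbb R)$ provides a solution with $\Gamma w=\eta$. Subtract from it the solution given by (S) that has the same state at $t=0$.

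By (15), the Lagrange multiplier rule gives $\tilde\zeta\in L^2(0,T)$ such that
$$\int_0^T(A\tilde w+\Gamma^\top\tilde\zeta)^\top Ru\,dt+\langle q^v(T),D^{-1}r_u(T)\rangle=0\quad\text{for all }u.\tag{16}$$
Choosing $u$ from (15) with $\eta=\tilde\zeta$ shows that $\|\tilde\zeta\|_{L^2}\le C\varepsilon$.

Solve the adjoint system backward from $\tilde q(T)=-q^v(T)$, with the outflow components of $\tilde z$ equal to those of $A\tilde w+\Gamma^\top\tilde\zeta$. Comparison of (10) with (16) shows that the inflow components agree as well. Thus
$$A\tilde w+\Gamma^\top\tilde\zeta=\tilde z,\qquad\Gamma\tilde w=0\quad\text{on }(0,T).\tag{17}$$

*Step 3: a uniform bound for $p=\infty$.* Define $S$ like $R$, but with $M$ replaced by its diagonal part. Put $\tau_j=|\theta_j(L)|$ and $\kappa_j=E_j(L)^{\operatorname{sign}d_j}$. With extension by zero, $Su$ has the inflow $u$ and the outflow $\kappa_ju_j(t-\tau_j)$, and
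$$(S^*z)_j(t)=z_j^{\rm in}(t)+\kappa_jz_j^{\rm out}(t+\tau_j).$$

By Lemma 1(b) and (9), both $\tilde r_j/E_j$ and $E_j\tilde q_j$ are constant along the characteristics of family $j$, up to an error $C\varepsilon$. The functions $\tilde r(0)$ and $\tilde q(T)$ are bounded by $\varepsilon$. Therefore $\tilde w-S\tilde u$ and $S^*\tilde z$ are bounded by $C\varepsilon$ in $L^\infty(0,T)$. With (17) this gives
$$\Big\|\mathcal N\binom{\tilde u}{\tilde\zeta}\Big\|_{L^\infty}\le C\varepsilon,\qquad \mathcal N=\begin{pmatrix}S^*AS&S^*\Gamma^\top\\ \Gamma S&0\end{pmatrix}.\tag{18}$$

We first invert $\mathcal N$ on $L^2(0,T)$. Clearly $S^*AS\ge\delta$. By (15), $\|R^*\Gamma^\top\zeta\|\ge\delta\|\zeta\|$. For fixed $T$, (9) shows that $R-S$ maps $L^2(0,T)$ boundedly into $L^\infty(0,T)$. It is therefore a Hilbert–Schmidt operator on $L^2(0,T)$, and in particular compact.

By Dirichlet's approximation theorem there are $\omega_m\to\infty$ with $e^{i\omega_m\tau_j}\to1$ for all $j$. The functions $e^{i\omega_mt}\zeta$ tend weakly to zero, so
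$$\|S^*\Gamma^\top\zeta\|=\lim_m\|S^*\Gamma^\top e^{i\omega_mt}\zeta\|=\lim_m\|R^*\Gamma^\top e^{i\omega_mt}\zeta\|\ge\delta\|\zeta\|.$$
Hence $\delta\le\mathcal N^2\le K$ on $L^2(0,T)$, with constants independent of $T$, and
$$\mathcal N^{-1}=K^{-1}\mathcal N\sum_{m\ge0}(I-\mathcal N^2/K)^m .$$

Term $m$ of this sum has the form $g\mapsto\sum_\rho b_\rho(t)g(t-\rho)$, with $b_\rho(t)=0$ if $t-\rho\notin(0,T)$. Here $\rho$ runs through the distinct numbers $\sum_jl_j\tau_j$ with integers $|l_j|\le2m$. Test this operator with functions supported in an interval that is shorter than all gaps between these numbers. The summands then have disjoint supports. So each $\|b_\rho\|_{L^\infty}$ is at most the $L^2$ operator norm, which is at most $(1-\delta/K)^m$.

The $L^\infty$ operator norm of term $m$ is thus at most $(4m+1)^n(1-\delta/K)^m$, which is summable. By (18), $\tilde u$ and $\tilde\zeta$ are bounded by $C\varepsilon$. Following the characteristics backward, we obtain the same bound for $\tilde w$ and $\tilde r$ from (9).

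*Step 4: decay.* Put $g=1_{(0,T)}(\tilde r(\cdot,0),\tilde\zeta)$. The previous steps give $\|g\|_{L^p}\le C\varepsilon$. By (11) and (17), $H(\partial)g$ is supported in $[-2\tau,2\tau]\cup[T-2\tau,T+2\tau]$. Hence (12) yields
$$[g]_p(t)\le C\varepsilon\big(e^{-\mu|t|}+e^{-\mu|T-t|}\big).$$
Lemma 1(a) now gives (14) for $t\in[\tau+1,T-\tau-1]$. For the remaining $t$, the uniform bounds suffice. If $\mu_*=\infty$, Lemma 3 shows that $g$ is supported in a fixed neighborhood of $\{0,T\}$. ∎

### 3.4 Proof of Theorem 1

Parts (a) and (c) follow from Lemma 4 with $v\equiv\alpha$ and from (13).

For (b), let $Z_\mu$ be the set of $(c,\alpha)$ for which (5) holds with $h=0$ and some $C$. Optimal solutions are linear in $(h,c,\alpha)$, so $Z_\mu$ is a linear subspace. We show that $Z_\mu=\mathbb R^{2n+k}$ implies $\mu\le\mu_*$. This suffices: the nested subspaces $Z_\mu$, $\mu>\mu_*$, then have a proper subspace as their union. For any $h$, the exceptional set in (b) is empty or a translate of that union.

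So assume $Z_\mu=\mathbb R^{2n+k}$ for some $\mu>0$. For $\xi\in\mathbb R^n$ choose $c=-AV(0)\xi$ and $\alpha=\Gamma V(0)\xi$. Then $\bar w_\alpha=V(0)\xi$. Along a sequence $T\to\infty$, the functions $1_{(0,T)}(w^T-V(0)\xi)$ converge weakly in $L^2(\mathbb R)$ for all $\xi$. Write the limit as $Y(t)\xi$. The matrix function $Y$ vanishes for $t<0$ and satisfies
$$[Y]_2(t)\le Ce^{-\mu t},\qquad \Gamma Y=0.$$

The columns of $W=Y+1_{(0,\infty)}V(0)$ are traces of solutions that vanish for $t\le0$. By Lemma 1(a), the function $\Theta(s)=V(0)+s\hat Y(s)$ therefore satisfies
$$\Theta(s)=V(s)X(s),\qquad\Gamma\Theta(s)=\Gamma V(0),\tag{19}$$
where $X$ is the upper $n\times n$ block of $\Theta$. This holds first for $\operatorname{Re}s>0$, and then for $\operatorname{Re}s>-\mu$ by analytic continuation.

Let the columns of $Q$ form a basis of $\ker\Gamma V(0)$, and put $Y_0=YQ$ and $V_0=V(0)Q$. For $\sigma,\sigma'\ge0$, the columns of $(W(\cdot-\sigma)-W(\cdot-\sigma'))Q$ lie in $L^2(\mathbb R)$. They are admissible variations in (2) for every $T$. Passing to the limit in the optimality condition gives
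$$\int Y_0(t)^\top A\big(W(t-\sigma)-W(t-\sigma')\big)Q\,dt=0 .$$
Define $\varrho(\sigma)=\int Y_0(t)^\top AY_0(t-\sigma)\,dt$ for $\sigma\in\mathbb R$. Letting $\sigma'\to\infty$ above, we find
$$\varrho(\sigma)=-\int_\sigma^\infty Y_0(t)^\top AV_0\,dt\qquad(\sigma\ge0).$$
The function $\varrho$ is continuous, and $\varrho(-\sigma)=\varrho(\sigma)^\top$. Hence $\varrho'(\sigma)=Y_0(\sigma)^\top AV_0-V_0^\top AY_0(-\sigma)$ on $\mathbb R$. For $|\operatorname{Re}s|<\mu$, the two-sided Laplace transform gives
$$s\hat Y_0(s)^\top A\hat Y_0(-s)=\hat Y_0(s)^\top AV_0-V_0^\top A\hat Y_0(-s).$$
Expanding the product and using this identity, we obtain the factorization
$$Q^\top\Theta(-s)^\top A\Theta(s)Q=V_0^\top AV_0>0.\tag{20}$$

By (19),
$$\begin{pmatrix}X(-s)^\top&0\\0&I\end{pmatrix}H(s)\begin{pmatrix}X(s)&0\\0&I\end{pmatrix}=\begin{pmatrix}\Theta(-s)^\top A\Theta(s)&V(0)^\top\Gamma^\top\\ \Gamma V(0)&0\end{pmatrix}.$$
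Let $(\xi,\zeta)$ lie in the kernel of the right side. The second row gives $\xi=Qb$. Multiplying the first row by $Q^\top$ and using (20) gives $b=0$. Then $\zeta=0$, since $\Gamma V(0)$ is onto. So $\Delta$ has no zero with $|\operatorname{Re}s|<\mu$, that is, $\mu\le\mu_*$. ∎

## 4 Analysis for the case with integer constraints

In this section the constants may depend on $h$, $c$ and $\mathcal F$. Controls on $(0,T)$ are extended to step functions $\mathbb R\to\mathcal F$. The estimates hold for every such extension.

### 4.1 Comparison with periodic controls

For a bounded interval $I$, put $\mathcal E_I(v)=\int_If(w^v)\,dt$.

**Lemma 5.** *(a) If $v=v'$ on the $\ell$-neighborhood of $I$, $\ell\ge0$, then $|\mathcal E_I(v)-\mathcal E_I(v')|\le Ce^{-\mu\ell}$.*

*(b) If $v$ has $N$ switches in $I$, then $|\mathcal E_I(v)-\int_IJ_0(v(t))\,dt|\le C(N+1)$.*

*(c) The difference $b_T(v)=J_T(v)-\mathcal E_{(0,T)}(v)$ satisfies $|b_T(v)|\le C$. If $v=v'$ outside $(\ell,T-\ell)$, then $|b_T(v)-b_T(v')|\le Ce^{-\mu\ell}$.*

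*(d) If $v$ has the period $P$, then $PJ_{\rm per}(v)=\mathcal E_{(0,P)}(v)$.*

*Proof.* By (13), $w^v$ and $w^{v'}$ are bounded in $X_2$. Applied to $v-v'$ with $c=0$, (13) gives
$$[w^v-w^{v'}]_2(t)\le Ce^{-\mu(\ell+\operatorname{dist}(t,\partial I))},\qquad t\in I.$$
Summation over unit intervals proves (a). For (b), apply (a) with $\ell=0$ and constant $v'$ on each interval where $v$ is constant.

By Lemma 4, $b_T$ is a uniformly bounded quadratic form. By (13), its arguments are bounded, and those for $v$ and $v'$ differ by at most $Ce^{-\mu\ell}$. This proves (c).

In (d), $r^v$ and $q^v$ are periodic by uniqueness in Lemma 3. By (10), the first variation of the cost at $w^v$ vanishes on periodic solutions with $\Gamma w=0$. So $w^v$ is optimal by convexity. ∎

### 4.2 Proof of Theorem 2

For fixed $T$, the functional $J_T$ is bounded below, and it is continuous in the $L^2(0,T)$ norm by Lemmas 3 and 4. Helly's theorem and the lower semicontinuity of the variation give a solution of (6).

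Every jump is at least as large as the minimal distance $d_{\mathcal F}>0$ between points of $\mathcal F$. Lemma 5(b) and (d) therefore give $J_{\rm per}(v)\ge J_*-C\operatorname{Var}_{\rm per}(v)$. Thus $\gamma_*<\infty$.

Let $v^\circ$ be the $T$-periodic extension of a control $v$ on $(0,T)$. It has at most one additional jump per period. For $0\le\gamma\le\gamma_*$, Lemma 5(c) and (d) yield
$$T\lambda(\gamma)\le T\big(J_{\rm per}(v^\circ)+\gamma\operatorname{Var}_{\rm per}(v^\circ)\big)\le J_T(v)+\gamma\operatorname{Var}(v)+C.\tag{21}$$
Since $\lambda$ is constant on $[\gamma_*,\infty)$, we obtain $\omega(T,\gamma)\ge T\lambda(\gamma)-C$ for all $\gamma>0$.

Conversely, let $v$ be periodic. The average of $\mathcal E_{(0,T)}+\gamma\operatorname{Var}$ over the time shifts of $v$ is $T(J_{\rm per}(v)+\gamma\operatorname{Var}_{\rm per}(v))$. With Lemma 5(c), this gives $\omega(T,\gamma)\le T\lambda(\gamma)+C$.

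*Part (a).* Let $v$ be optimal. From $\omega(T,\gamma)\le TJ_*+C$ and (21) at $\gamma_*$ we get
$$(\gamma-\gamma_*)\operatorname{Var}(v)\le C_0,\tag{22}$$
with $C_0$ independent of $\gamma$ and $T$. This bounds the number of switches. Lemma 5(b) and (c) then give $\int_0^T(J_0(v)-J_*)\,dt\le C$. So the time that $v$ spends outside $\mathcal F_*$ is bounded.

Call a maximal interval of constancy *long* if its length exceeds $2\ell$. For large $\ell$, every long interval has its value in $\mathcal F_*$. We claim that, for $\ell$ large depending on $\gamma_0$, different long intervals have different values.

Suppose that two of them have the same value $\alpha$. Let $I$ be the interval between their midpoints, and let $\mathcal V\ge d_{\mathcal F}$ be the variation of $v$ on $I$. Let $v'$ equal $\alpha$ on $I$ and $v$ elsewhere, and let $v''$ be the periodic extension of $v|_I$.

On the $\ell$-neighborhood of $I$ we have $v''=v$ and $v'=\alpha$. On the $\ell$-neighborhood of $(0,T)\setminus I$ we have $v'=v$. Lemma 5 and the definition of $\gamma_*$ imply
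$$J_T(v)-J_T(v')\ge|I|\big(J_{\rm per}(v'')-J_*\big)-Ce^{-\mu\ell}\ge-\gamma_*\mathcal V-Ce^{-\mu\ell}.$$
By optimality, the left side is at most $-\gamma\mathcal V$. Hence $(\gamma_0-\gamma_*)d_{\mathcal F}\le Ce^{-\mu\ell}$, which is false for large $\ell$.

Thus there are at most $|\mathcal F_*|$ long intervals. The other intervals have a total length of at most some fixed $T_1$. On a long interval with value $\alpha$, (7) follows from (14) and from (13) applied to $v-\alpha$ with $c=0$. If $\mathcal F_*=\{\alpha\}$, there is at most one long interval. So $v=\alpha$ on $(T_1,T-T_1)$, and the same two estimates give (7) on $(0,T)$.

*Part (b).* For $\gamma\ge\gamma_1:=\gamma_*+1+C_0/d_{\mathcal F}$, (22) excludes every switch. By (a), the constant value lies in $\mathcal F_*$ when $T>T_1$. Now Theorem 1 applies.

*Part (c).* Here $J_T(v)\le T\lambda(\gamma)+C$ with $\lambda(\gamma)<J_*$. If $v$ has $N$ switches, Lemma 5 gives $J_T(v)\ge TJ_*-C(N+1)$. So $N\ge\delta T$ for large $T$.

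Finally, extend $v$ by a constant $\alpha\in\mathcal F$. By Lemma 3, $\|w^v-\bar w_\alpha\|_{L^2(\mathbb R)}\le C\|v-\alpha\|_{L^2(0,T)}$. The convexity of $f$ and Lemma 5(c) yield
$$J_T(v)\ge TJ_*-C\sqrt T\,\|v-\alpha\|_{L^2(0,T)}-C .$$
This proves the remaining inequality. ∎

## 5 Application to a problem with a binary control

Let $L=1$, $h=0$, $\beta\ne0$ and $\vartheta=3/8$. Consider
$$\partial_tr_1+\partial_xr_1=0,\qquad\partial_tr_2-\partial_xr_2=\beta r_1,\qquad v=u_1\in\{0,1\},$$
$$f=\tfrac12\big(u_1^2+u_2^2+(y_1-1)^2+(y_2-\beta\vartheta)^2\big).$$
The additive constant in $f$ plays no role. This is the tracking cost used in [7], and the Lyapunov conditions of [7] hold for small $|\beta|$.

For $0\le\eta\le\vartheta^2$ and $j\in\{0,1\}$ define
$$\ell_j(\eta)=2-2\sqrt{(j-\vartheta)^2-\eta},\qquad g(\eta)=\int_0^\eta\big(\ell_0(\eta')+\ell_1(\eta')\big)\,d\eta'.$$
Both $\ell_j$ are increasing, $\ell_0(0)+\ell_1(0)=2$, and $g(\vartheta^2)=1/3$.

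**Theorem 3.** *In this example $\mathcal F_*=\{0\}$ and $\gamma_*=\beta^2/24$.*

*(a) For $0<\gamma<\gamma_*$, define $\eta$ by $\gamma=\beta^2g(\eta)/8$. Then $\lambda(\gamma)=\frac12+\frac{\beta^2}4\eta$. For large $T$, the maximal intervals of constancy $I$ of every optimal control $v$ satisfy*
$$\sum_I\big||I|-\ell_{v(I)}(\eta)\big|\le C\sqrt T .$$

*(b) For $\gamma=\gamma_*$ and all large $T$, there is an optimal control with $\int_0^Tv\,dt\ge\delta T$.*

By Theorem 2(c), the sum in (a) has at least $\delta T$ terms. On average, the switching pattern is therefore within $O(T^{-1/2})$ of a periodic pulse train. For related energies, periodic minimizers were obtained in [4] by reflection positivity. The kernel below has compact support, and we argue differently.

*Proof.* Put $m(t)=\frac12\int_{t-2}^tv$. Then $y_1(t)=v(t-1)$ and $y_2(t)=u_2(t-1)+\beta m(t)$. For $P$-periodic $v$, minimization over $u_2$ gives
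$$PJ_{\rm per}(v)=\frac P2+\frac{\beta^2}4U,\qquad U=\int_0^P(m-\vartheta)^2dt.\tag{23}$$
In particular, $\mathcal F_*=\{0\}$ and $J_*=\frac12+\frac{\beta^2}4\vartheta^2$.

Let $v$ have $N$ pulses per period. We regard $U$ as a continuous function of the $2N$ interval lengths, which are allowed to be zero. Consider one interval $I$, with value $j$ and length $\ell$, and put $\tilde v=|v-j|$. Then
$$U=(j-\vartheta)^2P-2|j-\vartheta|\int_0^P\tilde v\,dt+\frac14\int_0^P\!\!\int_{\mathbb R}\tilde v(t)\tilde v(t')(2-|t-t'|)_+\,dt'dt .$$
When $\ell$ grows, $\int_0^P\tilde v$ does not change. The distance between two points with $\tilde v=1$ grows at a rate equal to the number of periodic copies of $I$ between them.

By periodicity, the derivative of the last term is thus $-\frac12$ times the area of the set of pairs $t<t'$ that lie on opposite sides of $I$ and satisfy $t'-t<2$ and $\tilde v(t)=\tilde v(t')=1$. This area is at most $(2-\ell)_+^2/2$. Hence
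$$\frac{\partial}{\partial\ell}(U-\eta P)\ge\frac{(2-\ell_j(\eta))^2-(2-\ell)_+^2}4,\tag{24}$$
with equality if both neighbors of $I$ have length at least $2-\ell$.

For fixed $N$, let $G(\eta)=\sup(\eta P-U)$. By (24), the supremum is attained with all lengths at most $\ell_j(\eta)$, and hence with $P\le Ng'(\eta)$. Inserting this maximizer into $G(\eta')$ gives
$$G(\eta)-G(\eta')\le(\eta-\eta')Ng'(\eta)\qquad(\eta'<\eta).$$
Since $G(0)\le0$, passing to Riemann sums yields
$$U+Ng(\eta)\ge\eta P\qquad(0\le\eta\le\vartheta^2).\tag{25}$$

Equality holds in (25) for the pulse train with $N=1$ and the lengths $\ell_0(\eta),\ell_1(\eta)$. For $\eta=0$ this is true because $m\equiv\vartheta$. Along this family $\ell_0+\ell_1\ge2$, so the partial derivatives in (24) vanish. Therefore $\frac d{d\eta}(\eta P-U)=P=g'(\eta)$.

By (23) and (25), $\lambda(\beta^2g(\eta)/8)=\frac12+\frac{\beta^2}4\eta$. This equals $J_*$ exactly when $\eta=\vartheta^2$. Thus $\gamma_*=\beta^2/24$.

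(a) Let $v$ be optimal and $T$ large. Its $T$-periodic extension has some number $N\geq1$ of pulses. By (21) and the value estimate in Theorem 2,
$$U+Ng(\eta)-\eta T\le C.\tag{26}$$
In particular, $N\le CT$. Comparing (26) with (25) at $\eta\pm T^{-1/2}$ and using Taylor's formula, we find $|T-Ng'(\eta)|\le C\sqrt T$. This bounds the sum of the signed deviations $x_I=|I|-\ell_{v(I)}(\eta)$.

Now shorten the intervals with $x_I>0$, one after another, to the length $\ell_{v(I)}(\eta)$. By (24), each step lowers $U-\eta P$ by at least $\delta\min\{x_I,x_I^2\}$. By (25) and (26), the total decrease is at most $C$. Hence $\sum_I(x_I)_+^2\le C$, and so $\sum_I(x_I)_+\le C\sqrt T$.

Together with the signed bound, this gives $\sum_I|x_I|\le C\sqrt T$. The periodic extension affects only the first and the last interval of $v$, whose lengths are bounded. This proves (a).

(b) With $v=0$ for $t<0$, minimization over $u_2$ gives, for $T\ge1$,
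$$J_T(v)=\frac12\int_0^T\big(v(t)^2+(v(t-1)-1)^2\big)dt+\frac{\beta^2}2\int_0^1(m-\vartheta)^2dt+\frac{\beta^2}4\int_1^T(m-\vartheta)^2dt .$$
Choose an optimal control with the largest number $N'$ of switches. Suppose that it vanishes on some $(t,t+5)\subset(0,T)$. A new pulse on $(t+2,t+3)$ changes $J_T$ by $\frac{\beta^2}4\big(\frac5{12}-2\vartheta\big)=-2\gamma_*$. So the new control is also optimal and has more switches, a contradiction.

Therefore $T\le\int_0^Tv\,dt+5(N'+1)$. Optimality also gives $\gamma_*N'\le J_T(0)-J_T(v)\le C\int_0^Tv\,dt$. These two inequalities prove (b). ∎

## 6 Conclusions

For the boundary control problems considered here, the zeros of $\Delta$ determine the exact turnpike rate. In the setting of [7], the estimate is pointwise and holds for every source term. With integer controls, the turnpike phenomenon occurs for switching costs above $\gamma_*$ and fails below $\gamma_*$. In particular, it occurs for the cost $\nu T\operatorname{Var}(v)$ with every $\nu>0$. The examples show that neither of the endpoints $\mu_*$ and $\gamma_*$ can be included in general.

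We have determined the optimal switching pattern below $\gamma_*$ only for the example in Section 5. Its description for general systems remains open, as does the pointwise estimate without (T).
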